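\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\hh}{(r_+-r_-)}
\newcommand{\up}{{\rm up}}
\newcommand{\inn}{{\rm in}}
\newcommand{\LL}{{\cal L}}
\newcommand{\PP}{{\cal P}}
\newcommand{\DD}{{\cal D}}

\begin{document}

\begin{center}
{\large\bf On the Irreducible Width of a Black Hole Horizon}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The affine parameter at which a light ray from infinity crosses a black hole
horizon fluctuates in linearized quantum gravity. Recent estimates for spherical
holes give a variance that grows as $\sigma^{-2}$ at transverse resolution
$\sigma$. We show that this growth is removable noise carried in from infinity.
The irreducible remainder is due to the Hawking atmosphere. We find its spectrum
exactly, in terms of greybody factors, for Reissner--Nordstr{\o}m and Kerr black
holes. For every Kerr--Newman black hole geometrical optics gives its leading
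term, $C\,l_p^2\ln(r_+/\sigma)$, with an explicit coefficient $C\ge1/4\pi$. Up
to the logarithm, the invariant width is of order $[l_pr_+^2/\hh]^{1/2}$. For a
non-rotating charged hole, averaging over one thermal time leaves a width with
the finite extreme limit $(2/\pi)^{1/4}\sqrt{l_pr_+}$.
\end{abstract}

PACS: 04.60.-m; 04.70.Dy

{\em Keywords: black hole, quantum width, atmosphere, linearized gravity}

\section{Introduction}

Hawking's derivation of black hole radiation \cite{Hawking} treats the horizon
as a sharp surface. Since the metric fluctuates, there is a layer around this
surface in which it is uncertain whether a signal can escape. We study the
invariant thickness $\rho$ of that layer, in units $G=\hbar=c=1$.

Early estimates were based on the energy fluctuations of the fields near the
horizon. Sorkin \cite{Sorkin} and Casher {\it et al.} \cite{Casher} obtained
$\rho\sim M^{1/3}$ for the Schwarzschild black hole. Tuchin \cite{Tuchin}
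extended this to charged and rotating holes and found
$\rho\sim[r_+^2/\hh]^{1/3}$, which diverges in the extreme limit. Marolf
\cite{Marolf} argued for the larger value $\rho\sim M^{1/2}$. The same scale
appears in work on islands \cite{BP} and on the variance of the horizon area
\cite{PP}.

A gauge invariant definition was given by Freivogel, Speranza and Verlinde
\cite{FSV}. One sends in a light ray from infinity and records the last affine
parameter at which it can emit a signal that escapes. Its fluctuation $\xi$ is
linear in the graviton field, whereas the effect of \cite{Casher,Tuchin} is
quadratic in the fields. For a patch of size $\sigma$ of the Schwarzschild
horizon, at fine time resolution, they find $\rho\sim(r_+^2/\sigma)^{1/2}$.
Their calculation assumes spherical symmetry, uses the Rindler approximation
with an infrared cut-off, and omits numerical factors. A calculation with all
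factors exists for the three dimensional BTZ black hole \cite{FM}, where
boundary gravitons give a logarithmic dependence on $\sigma$.

We calculate $\xi$ on the full four dimensional geometry, including charge and
rotation. In section~\ref{sec:obs} we separate the part $\xi_\up$ produced by
the atmosphere. Its variance is the smallest that can be reached by any choice
of the incoming radiation. Its exact spectrum is obtained for charged holes in
section~\ref{sec:RN} and for Kerr holes in section~\ref{sec:Kerr}. For charged
holes we also find the rest of $\xi$, and identify it as the source of the
power law of \cite{FSV}. Section~\ref{sec:width} treats the resulting width and
its extreme limit.

In section~\ref{sec:rays} an independent method gives, for every Kerr--Newman
black hole and $\sigma\ll r_+$,
\begin{equation}\label{main}
\langle\xi_\up^2\rangle\simeq C(\theta)\ln\frac{r_+}{\sigma},\qquad
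\rho_{min}\simeq2\left(\frac{r_+^2+a^2\cos^2\theta}{r_+-r_-}\right)^{1/2}
\left[C(\theta)\ln\frac{r_+}{\sigma}\right]^{1/4},
\end{equation}
with $C(\theta)$ given by eq.~(\ref{C}). The scope of these results is
discussed in section~\ref{sec:disc}.

\section{Displacement of the Horizon by the Atmosphere}

\subsection{The Observable}\label{sec:obs}

In ingoing coordinates the inverse Kerr--Newman metric is
\begin{equation}\label{metric}
\Sigma\,g^{\mu\nu}k_\mu k_\nu=\Delta k_r^2+2[(r^2+a^2)k_v+ak_\varphi]k_r
+k_\theta^2+\Bigl(a\sin\theta\,k_v+\frac{k_\varphi}{\sin\theta}\Bigr)^2,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$ and
$\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)$. We write
$$
\Sigma_+=\Sigma(r_+),\quad r_0^2=r_+^2+a^2,\quad
\kappa=\frac{r_+-r_-}{2r_0^2},\quad \Omega_H=\frac{a}{r_0^2},\quad
\chi=\partial_v+\Omega_H\partial_\varphi .
$$
We quantize the radiative perturbations of the Einstein--Maxwell system at
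linear order. The mass, charge, spin and mean position of the hole are held
fixed, and $\kappa>0$.

The probes are the ingoing principal null rays, on which $v,\theta,\varphi$ are
constant. Choose the gauge $h_{r\mu}=0$ for the metric perturbation. Then
$\Gamma^\mu_{rr}=0$ still holds, so these curves remain null geodesics with
affine parameter $r$. Let the event horizon lie at
$r=r_++\xi(v,\theta,\varphi)$. On the background horizon
$\nabla^\mu r=(r_0^2/\Sigma_+)\chi^\mu$, so the displaced surface is null if
\begin{equation}\label{hor}
(\kappa-\chi)\,\xi=\frac{r_0^2}{2\Sigma_+}\,h_{\mu\nu}\chi^\mu\chi^\nu .
\end{equation}
The event horizon is the unique solution that does not grow as $e^{\kappa v}$.
For $a=0$ this is the observable of \cite{FSV}, with the starting point of the
ray sent to infinity.

The perturbations are spanned by ``in'' modes, which come from past null
infinity, and ``up'' modes, which come from the past horizon. Accordingly
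$\xi=\xi_\inn+\xi_\up$. An up wave packet decays faster than any power of $r$
at fixed $v$. The probe therefore starts in an unperturbed region, and
$\xi_\up$ is unambiguous. All conventions about the launch of the ray, such as
the origin of its affine parameter, affect only $\xi_\inn$.

Long after the collapse the up modes are thermal with respect to $\chi$, at
temperature $\kappa/2\pi$, and uncorrelated with the in modes
\cite{Unruh,CCH}. Hence, for any smearing of $\xi$ and any state of the in
modes,
\begin{equation}\label{floor}
{\rm Var}\,\xi={\rm Var}\,\xi_\inn+\langle\xi_\up^2\rangle\ge
\langle\xi_\up^2\rangle .
\end{equation}
The bound is sharp. The smeared $\xi_\inn$ is a single quadrature of the
incoming radiation and commutes with $\xi_\up$. It can be squeezed, or measured
at infinity and subtracted.

As in \cite{Tuchin,FSV} we convert a displacement $\xi\ll r_+-r_-$ to the
invariant distance $\int\sqrt{\Sigma/\Delta}\,dr$. This defines the irreducible
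width
\begin{equation}\label{rho}
\rho_{min}^4=\frac{16\Sigma_+^2}{\hh^2}\,\langle\xi_\up^2\rangle .
\end{equation}

\subsection{Charged Black Holes}\label{sec:RN}

Let $a=0$, $f=\Delta/r^2$, $dr^*=dr/f$, and
$$
L=l(l+1),\qquad \mu^2=L-2,\qquad q_{1,2}=3M\pm\sqrt{9M^2+4Q^2\mu^2}.
$$
Odd parity perturbations have $h_{vv}=0$ and do not move the horizon. The even
ones are described by canonically normalized fields $Z_i$, which obey
Moncrief's equations \cite{Moncrief,Chandra}
\begin{equation}\label{V}
(\partial_{r^*}^2-\partial_t^2)Z_i=V_iZ_i,\qquad
V_i=f\Bigl(\frac{L}{r^2}-\frac{q_i}{r^3}+\frac{4Q^2}{r^4}\Bigr).
\end{equation}
For $l\ge2$ both fields are present; for $l=1$ only $i=2$ is. An incident wave
$e^{-i\omega v}$ arrives at the horizon as $t_{li}e^{-i\omega v}$. The
reflection probability is $R_{li}=1-|t_{li}|^2$.

In the Appendix we solve the constraints and eq.~(\ref{hor}) in closed form.
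Each mode displaces the horizon by $\xi\,Y_{lm}e^{-i\omega v}$, where, up to a
phase,
\begin{equation}\label{xiZ}
\xi=8\sqrt{\pi W_{li}}\;r_+\omega
\left[Z_i^{H}-\Bigl(1-\frac{iL}{2\omega r_+}\Bigr)Z_i^{\inn}\right].
\end{equation}
Here $Z_i^H$ is the amplitude on the future horizon and $Z_i^\inn$ is the
incident amplitude. The ray is launched in a Bondi frame, with $r$ the areal
radius. The weights are
\begin{equation}\label{W}
W_{li}=\frac{|q_i|}{q_1-q_2}\,\frac{\mu^2L}{\mu^4L^2+4q_i^2\omega^2}
\quad(l\ge2),\qquad
W_{l=1}=\frac{Q^2}{2(9M^2+4Q^4\omega^2)} .
\end{equation}

A canonical field has vacuum variance $d\omega/4\pi\omega$, and
$\sum_m|Y_{lm}|^2=(2l+1)/4\pi$. The up modes reach the future horizon with
probability $R_{li}$ and carry the thermal factor $\coth(\pi\omega/\kappa)$.
Thus $\langle\xi^2\rangle=\int_0^\infty(F_\up+F_\inn)\,d\omega$, with
\begin{equation}\label{Fup}
F_\up(\omega)=\frac{4r_+^2}{\pi}\;\omega\coth\frac{\pi\omega}{\kappa}
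\sum_{l,i}(2l+1)W_{li}R_{li}
\end{equation}
and, if the in modes are empty,
\begin{equation}\label{Fin}
F_\inn(\omega)=\frac{4r_+^2}{\pi}\;\omega\sum_{l,i}(2l+1)W_{li}
\left|t_{li}-1+\frac{iL}{2\omega r_+}\right|^2 .
\end{equation}
These formulae hold for all multipoles, frequencies and charges $|Q|<M$.

\subsection{Width of the Horizon}\label{sec:width}

A measurement with resolution $\sigma$ retains the multipoles
$l\le\Lambda\sim r_+/\sigma$. Consider first the incoming noise. For $l\ge2$
and $\omega r_+\ll L$ the last term in the modulus in (\ref{Fin}) dominates,
and $\sum_iW_{li}\simeq1/\mu^2L$. Each such multipole contributes
$(2l+1)L/\pi\mu^2\omega$, so that
$$
F_\inn\simeq\frac{\Lambda^2}{\pi\omega},\qquad
\Lambda\gg1,\quad\omega r_+\ll\Lambda^2 .
$$
This is a variance of order $r_+^2/\sigma^2$ per logarithmic frequency
interval, which is the power law of \cite{FSV}. The range of the logarithm
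depends on the launch convention. By (\ref{floor}) the whole term is removable.

The atmosphere behaves differently. The barrier (\ref{V}) has height
$Lf(r_1)/r_1^2+O(l)$, where $r_1=\frac12(3M+\sqrt{9M^2-8Q^2})$ is the photon
sphere. By the standard WKB formula for a smooth barrier top, $R_{li}$ falls
from 1 to 0 across a frequency interval that stays bounded as $l\to\infty$,
with exponential tails. Therefore
$$
\int_0^\infty\omega\coth\frac{\pi\omega}{\kappa}\,R_{li}\,d\omega
=\frac{Lf(r_1)}{2r_1^2}+O(l).
$$
On the relevant range $\omega=O(l)$ we have
$\sum_iW_{li}=L^{-2}[1+O(l^{-2})]$. Summing over $l\le\Lambda$ gives
\begin{equation}\label{logRN}
\langle\xi_\up^2\rangle=\frac4\pi\,\frac{r_+^2f(r_1)}{r_1^2}\,\ln\Lambda+O(1).
\end{equation}
Neither time smearing nor an infrared cut-off is needed. The coefficient is
$16/27\pi$ for $Q=0$ and tends to $1/4\pi$ as $|Q|\to M$.

By (\ref{rho}) the instantaneous width grows as $\hh^{-1/2}$. Near extremality,
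however, this growth comes from frequencies far above those of the Hawking
quanta. To see this, use $R_{li}\le1$, the bound $\sum_iW_{li}\le1/\mu^2L$ for
$l\ge2$, and
$$
\sum_{l\ge2}\frac{2l+1}{\mu^2L}
=\sum_{l\ge2}\left[\frac1{(l-1)(l+1)}-\frac1{l(l+2)}\right]=\frac13 .
$$
Adding the dipole we obtain, with no angular cut-off,
\begin{equation}\label{ohm}
F_\up(\omega)\le\frac{4r_+^2}{3\pi}\Bigl(1+\frac{Q^2}{2M^2}\Bigr)\,
\omega\coth\frac{\pi\omega}{\kappa}.
\end{equation}
The ratio of the two sides tends to one for $\omega M\to0$, where all the
barriers become opaque.

Now average $\xi$ over one thermal time, with the normalized weight
$\kappa/[4\cosh^2(\kappa v/2)]$. Its Fourier transform is $x/\sinh x$, where
$x=\pi\omega/\kappa$. Since
$$
\int_0^\infty\frac{x^3\cosh x}{\sinh^3x}\,dx
=\frac32\int_0^\infty\frac{x^2\,dx}{\sinh^2x}=\frac{\pi^2}{4},
$$
the variance of the average is at most $\kappa^2r_+^2(1+Q^2/2M^2)/3\pi$. For
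$a=0$ eq.~(\ref{rho}) reads $\rho_{min}^4=4\langle\xi_\up^2\rangle/\kappa^2$,
so the averaged width obeys
\begin{equation}\label{ext}
\bar\rho_{min}^{\,4}\le\frac{4r_+^2}{3\pi}\Bigl(1+\frac{Q^2}{2M^2}\Bigr),
\qquad
\lim_{|Q|\to M}\bar\rho_{min}^{\,4}=\frac2\pi\,r_+^2 .
\end{equation}
The limit follows by dominated convergence, because $\omega M\to0$ at fixed
$x$.

\subsection{Kerr Black Holes}\label{sec:Kerr}

Let $Q=0$ and $\zeta=r-ia\cos\theta$. Define
$$
\LL_n=\partial_\theta+n\cot\theta-\frac{i}{\sin\theta}\partial_\varphi
-ia\sin\theta\,\partial_v,\qquad \LL^4=\LL_{-1}\LL_0\LL_1\LL_2 .
$$
We use the metric reconstruction of Chrzanowski, Cohen and Kegeles \cite{CCK},
in the form given in eqs.~(32) and (33) of \cite{Keidl}. A solution $\Psi$ of
the spin $+2$ Teukolsky equation generates a vacuum perturbation with
$h_{r\mu}=0$. Its component along the outgoing Kinnersley vector $l^\mu$, and
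its Weyl scalar, are
\begin{align}
h_{\mu\nu}l^\mu l^\nu&=\frac{\zeta^2}{2}
\Bigl(\LL_1+\frac{ia\sin\theta}{\zeta}\Bigr)
\Bigl(\LL_2-\frac{3ia\sin\theta}{\zeta}\Bigr)\Psi+{\rm c.c.}\nonumber\\
&=\frac{\zeta^2}{2}\Bigl(\LL_1-\frac{2ia\sin\theta}{\zeta}\Bigr)\LL_2\Psi
+{\rm c.c.},\label{hll}\\
\psi_0&=\tfrac18\bigl(\bar\LL^4\bar\Psi+12M\partial_v\Psi\bigr).\label{psi0}
\end{align}
Overall signs will not matter. Eq.~(\ref{psi0}) does not involve $r$ and can be
inverted mode by mode. Every up mode therefore comes from a $\Psi$ that is
purely outgoing at infinity. Its wave packets vanish rapidly at past null
infinity, so this is the gauge of section~\ref{sec:obs}.

Let $\gamma$ be the perturbation of the intrinsic metric of the horizon, in
coordinates carried by its generators, contracted twice with the tetrad vector
$m^\mu$. The shear of the horizon is $\frac12\chi\gamma$. On the horizon
$\chi^\mu=(\Delta/2r_0^2)\,l^\mu$, and the shear equation \cite{HH} reads
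$$
(\Delta/2r_0^2)^2\psi_0=\pm\tfrac12(\kappa-\chi)\chi\gamma .
$$
Define $\psi$ on the horizon by $(\Delta/2r_0^2)^2\Psi=(\kappa-\chi)\psi$. The
operator $\kappa-\chi$ then cancels from both the shear equation and
(\ref{hor}), leaving
\begin{equation}\label{pair}
\xi=\frac{r_0^2\,\zeta}{4\bar\zeta}
\Bigl(\LL_1-\frac{2ia\sin\theta}{\zeta}\Bigr)\LL_2\psi+{\rm c.c.},
\qquad
\bar\LL^4\bar\psi+12M\partial_v\psi=\pm4\chi\gamma .
\end{equation}
Thus $\xi_\up$ is determined by the shear of the horizon alone.

Let $S_{\pm2}(\theta)$ be the real spheroidal harmonics belonging to
$e^{im\varphi-i\omega v}$, with $2\pi\int S_{\pm2}^2\sin\theta\,d\theta=1$.
They satisfy the Teukolsky--Starobinsky identities $\LL^4S_2=\DD S_{-2}$ and
$\bar\LL^4S_{-2}=\DD S_2$, with a real constant $\DD$ \cite{TP,Chandra}.

The real and imaginary parts of $\gamma/\sqrt{16\pi}$ are canonical scalar
fields on the horizon, whose area element is $r_0^2\sin\theta\,d\theta
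d\varphi$. For $\tilde\omega=\omega-m\Omega_H>0$ the coefficients of
$e^{im\varphi-i\omega v}$ in $\gamma$ and $\bar\gamma$ are therefore
$$
\sqrt{8/r_0^2\tilde\omega}\;b_1S_2,\qquad
\sqrt{8/r_0^2\tilde\omega}\;b_2S_{-2},
$$
where $b_{1,2}$ annihilate the two helicities. Call the corresponding
coefficients in $\psi$ and $\bar\psi$, respectively, $y_1S_2$ and $y_2S_{-2}$.
The second equation in (\ref{pair}) and its conjugate become
$$
\begin{pmatrix}-12iM\omega&\DD\\ \DD&-12iM\omega\end{pmatrix}
\begin{pmatrix}y_1\\y_2\end{pmatrix}
=\mp\frac{4i\sqrt{8\tilde\omega}}{r_0}\begin{pmatrix}b_1\\b_2\end{pmatrix}.
$$
The matrix is $(\DD^2+144M^2\omega^2)^{1/2}$ times a unitary one.

The greybody factor $\Gamma_{lm}(\omega)$ is the same for both polarizations
\cite{TP,Chandra}. The up modes thus give $b_1$ and $b_2$ equal, uncorrelated
fluctuations, $R_{lm}\coth(\pi\tilde\omega/\kappa)$ times the vacuum ones. Here
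$R_{lm}=1-\Gamma_{lm}$, which exceeds one for superradiant modes. It follows
that $y_1$ and $y_2$ are also uncorrelated. Put
$$
X_{lm}(\theta)=\Bigl(\LL_1-\frac{2ia\sin\theta}{r_+-ia\cos\theta}\Bigr)
\LL_2S_2 .
$$
Using $S_{-2}(\theta)=\pm S_2(\pi-\theta)$ in the first equation of
(\ref{pair}), we obtain
\begin{equation}\label{Kerr}
\langle\xi_\up^2\rangle=8r_0^2\sum_{l,m}\int_0^\infty d\tilde\omega\;
\tilde\omega\coth\frac{\pi\tilde\omega}{\kappa}\;R_{lm}\,
\frac{|X_{lm}(\theta)|^2+|X_{lm}(\pi-\theta)|^2}{\DD^2+144M^2\omega^2}.
\end{equation}
This spectrum is exact for all $a<M$. For $a=0$ one has $\DD=\mu^2L$ and
$\sum_m|X_{lm}|^2=\mu^2L(2l+1)/4\pi$. Eq.~(\ref{Kerr}) then coincides with
(\ref{Fup}) at $Q=0$, which is derived without the Teukolsky equation.

\section{Ray Model: Kerr--Newman Black Holes}\label{sec:rays}

When both $a$ and $Q$ are non-zero the perturbation equations are not known to
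separate. The logarithm, however, comes from short wavelengths, so its
coefficient can be calculated in geometrical optics.

In that limit gravitons and photons follow the same null geodesics. The
background field converts one into the other along the way \cite{Gerlach}. This
is a unitary mixing of polarizations that have equal occupation numbers, so it
does not change the graviton fluctuations. The metric perturbation that
accompanies a photon locally is smaller by one power of the wavelength.

By (\ref{metric}), a ray with $k_v=-\omega$ and $k_\varphi=m$ obeys
\begin{equation}\label{ray}
\Delta k_r^2-2\Pi k_r+\lambda=0,\qquad \Pi(r)=(r^2+a^2)\omega-am,
\end{equation}
where $\lambda=k_\theta^2+(m/\sin\theta-a\omega\sin\theta)^2$ is Carter's
constant \cite{Carter}. Let it cross the horizon at the polar angle $\theta$.
At that point define $\beta$ and $x>0$ by
$$
k_\theta=\sqrt\lambda\cos\beta,\qquad
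\frac{m}{\sin\theta}-a\omega\sin\theta=\sqrt\lambda\sin\beta,\qquad
\Pi(r_+)=r_0^2\tilde\omega=\sqrt\lambda\,x .
$$
With $\theta$ kept at this value, the function $\Pi$ can be written as
$$
\frac{\Pi(r)}{\sqrt\lambda}=\frac{\Sigma}{\Sigma_+}
(x+a\sin\theta\sin\beta)-a\sin\theta\sin\beta .
$$
The ray belongs to the atmosphere if, traced backwards, it meets a turning
point. This happens when $\Pi<\sqrt{\Delta\lambda}$ for some $r>r_+$, that is,
when
\begin{equation}\label{xc}
x<x_c(\theta,\beta)=\max_{r\ge r_+}
\frac{\Sigma_+\sqrt\Delta-(r^2-r_+^2)\,a\sin\theta\sin\beta}
{r^2+a^2\cos^2\theta}.
\end{equation}

Such rays have $\lambda>0$, so by (\ref{ray}) $k_r$ vanishes nowhere on them.
The radial integrals that bring a wave to the gauge $h_{r\mu}=0$ then have no
stationary phase point, and at leading order they are local. We may therefore
use a plane wave with $h_{r\mu}=0$, $h_{\mu\nu}k^\nu=0$ and $h^\mu_\mu=0$.

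On the horizon put $N^\mu=\nabla^\mu r$. Then
$$
k=k_rN-\frac{\Pi(r_+)}{\Sigma_+}\,\partial_r+k_\perp,\qquad
k_\perp^2=\frac{\lambda}{\Sigma_+},\qquad k_r=\frac{\sqrt\lambda}{2x},
$$
where $k_\perp$ is orthogonal to $N$ and $\partial_r$ and has direction
$\beta$. Transversality gives $k_r^2\,h_{NN}=k_\perp^2h_{11}$, where the index
1 denotes the unit vector along $k_\perp$. Frequencies
$\tilde\omega=O(\kappa)$ give a convergent contribution, so we may drop
$\kappa$ from (\ref{hor}) and omit the thermal factor. Eq.~(\ref{hor}) becomes
$-2N^\mu\partial_\mu\xi=h_{NN}$, whence
\begin{equation}\label{local}
\xi=\frac{h_{11}}{ik_r}.
\end{equation}

Up to normalization, (\ref{local}) gives the Rindler kernel of \cite{FSV}. It
is singular at $k_r=0$, for waves travelling along with the probe. The new
ingredient is the condition (\ref{xc}), which shows that all such waves come
from infinity. Since $h_{11}/\sqrt{16\pi}$ is a canonical scalar field,
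\begin{equation}\label{phase}
\langle\xi_\up^2\rangle\simeq16\pi\int\frac{d^2k_\perp}{(2\pi)^3}
\int_{\sqrt\lambda/2x_c}^\infty\frac{dk_r}{2k_r^3}
=\frac{2}{\pi^2\Sigma_+}\int\frac{d^2k_\perp}{k_\perp^2}\,x_c^2 .
\end{equation}
The last integral runs from $k_\perp\sim1/r_+$ to $1/\sigma$. It is scale
invariant, so the shape of the patch does not affect the coefficient of the
logarithm. Together with (\ref{rho}) this gives (\ref{main}), with
\begin{equation}\label{C}
C(\theta)=\frac{2}{\pi^2\Sigma_+}\int_0^{2\pi}x_c^2(\theta,\beta)\,d\beta .
\end{equation}

Both exact spectra confirm this result. For $a=0$ we have
$x_c^2=r_+^4f(r_1)/r_1^2$, and (\ref{logRN}) is recovered. For $Q=0$ and large
$\lambda$ we have $\DD\simeq\lambda^2$ and, averaged over oscillations,
$|X_{lm}|^2\simeq\lambda^2S_2^2$. The mode sum becomes
$\sum_{lm}S_2^2\to r_0^2\int d^2k_\perp/(2\pi)^2$, and $R_{lm}$ becomes the
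step function of the region (\ref{xc}). Eq.~(\ref{Kerr}) then reduces to
$16\int d^2k_\perp(2\pi)^{-2}x_c^2/2\lambda$, which is (\ref{phase}).

The coefficient is bounded on the whole Kerr--Newman family:
\begin{equation}\label{bounds}
\frac1{4\pi}\le C(\theta)\le\frac{2(\pi+2)}{\pi^2}.
\end{equation}
For the lower bound put $r=2r_+$ in (\ref{xc}), where $\Delta\ge r_+^2$.
Average over $\beta$ and use the Schwarz inequality. With
$y=a^2\cos^2\theta/r_+^2\le1$ this gives
$C\ge4(1+y)/[\pi(4+y)^2]\ge1/4\pi$. The bound is reached in the extreme
Reissner--Nordstr{\o}m limit. For the upper bound use
$\Delta\le\Sigma-\Sigma_+$ and $a^2\le\Sigma_+$, which give
$x_c/\sqrt{\Sigma_+}\le\frac12+\max(0,-\sin\beta)$.

The extreme Kerr limit can also be evaluated. At the poles the maximum in
(\ref{xc}) lies at $r=(1+\sqrt2)M$. On the equator
$x_c=M(1-2\sin\beta)^2/[4(1-\sin\beta)]$ for $\sin\beta<\frac12$, and $x_c=0$
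otherwise. Hence
$$
C(0)=\frac{6-4\sqrt2}{\pi}\approx0.11,\qquad
C(\pi/2)=\frac{8}{3\pi}-\frac{9\sqrt3}{4\pi^2}\approx0.45 .
$$

\section{Discussion}\label{sec:disc}

The fluctuations of the measured horizon position have two sources. Vacuum
gravitons that travel inwards with the probe give the large, resolution
dependent effect of \cite{FSV}, which can be removed at infinity. The
atmosphere gives a smaller effect that cannot be removed. The centrifugal
barrier prevents its quanta from moving parallel to the probe, and this reduces
the power law to a logarithm whose coefficient is set by the unstable photon
orbits.

For the Schwarzschild black hole, with the Planck length restored,
$$
\rho_{min}^4=\frac{256}{27\pi}\,l_p^2r_+^2
\Bigl[\ln\frac{r_+}{\sigma}+O(1)\Bigr].
$$
Marolf's scale \cite{Marolf} is thus, up to the logarithm, the sharp lower
bound for a gauge invariant observable. For charged and rotating holes the
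exponent $1/3$ of \cite{Tuchin} is replaced by $1/2$. The width is larger than
that estimate by a factor of order $[r_+^2/l_p\hh]^{1/6}$.

In \cite{Tuchin} the divergence of the width at extremality was taken to imply
a breakdown of the thermal spectrum. Eq.~(\ref{ext}) shows that a divergent
instantaneous width is not sufficient for such a conclusion. On the time scale
of a Hawking quantum, the leading order irreducible width of a charged hole
stays of order $\sqrt{l_pr_+}$.

All our results are of leading order in $l_p/r_+$, at fixed $a/M$, $Q/M$ and
$\sigma/r_+$. The extreme values are limits of these leading coefficients. They
say nothing about terms quadratic in the fields \cite{Casher,Tuchin}, or about
the strong quantum effects at $\kappa\sim l_p^2/r_+^3$ \cite{IT}. Within the
linear theory, eqs.~(\ref{Fup}), (\ref{Fin}) and (\ref{Kerr}) are exact.
Eq.~(\ref{C}) is a leading order result of geometrical optics. For $aQ\ne0$ we
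have neither an exact spectrum nor a rigorous bound on the remainder.

\appendix
\section{Appendix. Perturbed horizon of a charged black hole}

Here we derive eqs.~(\ref{V})--(\ref{W}). Let $Y$ be a normalized spherical
harmonic, $\Omega_{AB}$ the metric of the unit sphere, and
$Y_{AB}=D_AD_BY+\frac12L\Omega_{AB}Y$. In the gauge $h_{r\mu}=0$ the $rr$
equation makes the angular trace of the perturbation a constant plus a multiple
of $1/r$. It vanishes for up modes. For in modes it is removed by asymptotic
flatness and by the choice of origin of $r$. An even perturbation then has the
Bondi form \cite{MW}
\begin{align*}
ds^2&=-(f-HY)dv^2+2\,dv\,dr+2r^2U\,dv\,dY
+r^2(\Omega_{AB}+2c\,Y_{AB})dx^Adx^B,\\
A&=(-Q/r+bY)\,dv+\eta\,dY .
\end{align*}
Write $s=\partial_v=-i\omega\ne0$, denote $\partial_r$ by a prime, and put
$P=r^4U'+4Q\eta$. The linearized Einstein equations for $R_{rA}$, the trace and
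trace-free parts of $R_{AB}$, and $R^r{}_A$ are
\begin{align}
P'&=\mu^2r^2c',\label{e1}\\
2(rH)'&=L\,(4rU+P/r^2-\mu^2c),\label{e2}\\
(r^2U)'&=2rs(rc)'+(\Delta c')',\label{e3}\\
r^2H'&=2r^2U-4Qb+s(\mu^2r^2c+P)+\mu^2\Delta c'.\label{e4}
\end{align}
For $l=1$ eq.~(\ref{e3}) is absent; we use it only multiplied by $\mu^2$. The
$v$ and $r$ components of the Maxwell equations are $(r^2b')'=L\eta'$ and
$sr^2b'+L(s\eta-b+f\eta'+QU)=0$. An $r$-independent gauge transformation of $A$
brings them to
\begin{equation}\label{max}
r^2b'=L\eta,\qquad b=2s\eta+f\eta'+QU .
\end{equation}

By (\ref{e1}) and (\ref{e3}) the quantity
\begin{equation}\label{K}
K=\mu^2r^2U-s(\mu^2r^2c+P)-\mu^2\Delta c'
\end{equation}
is independent of $r$. Radial conservation laws of this kind are familiar from
characteristic gluing \cite{ACR}. Eqs.~(\ref{e4}) and (\ref{e2}) now give
\begin{equation}\label{H}
r^2H'=Lr^2U-4Qb-K,\qquad
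2H=L\Bigl(2rU+\frac{P}{r^2}-\mu^2c\Bigr)+\frac{8Qb+2K}{r}.
\end{equation}
We shall use the notation
$$
{\bf Z}=\sqrt{\frac{L}{4\pi}}\Bigl(\frac{P}{2\mu r},\,\eta\Bigr),\qquad
{\bf u}=(\mu L,\,4Qs),\qquad
\Theta=\frac{LP}{r}+8Qs\eta=\sqrt{\frac{16\pi}{L}}\;{\bf u}\cdot{\bf Z},
$$
$$
\PP_\pm=\mu^2L^2\pm12MLs-16Q^2s^2 .
$$
For $l=1$ the first component of ${\bf Z}$ is omitted. Note that
$\PP_-=\bar\PP_+\ne0$ and $\PP_++\PP_-=2|{\bf u}|^2$.

{\em The case $K=0$.} This includes all up modes, since they vanish at past
null infinity. Divide (\ref{K}) by $r^2$, differentiate, and eliminate $c'$
with (\ref{e1}). Differentiate also the second equation in (\ref{max}). The
result is
$$
2s{\bf Z}'+(f{\bf Z}')'=\left[\frac L{r^2}+\frac{4Q^2}{r^4}-\frac1{r^3}
\begin{pmatrix}6M&2Q\mu\\2Q\mu&0\end{pmatrix}\right]{\bf Z}.
$$
The matrix has eigenvalues $q_i$ and unit eigenvectors ${\bf e}_i$, so
$Z_i={\bf e}_i\cdot{\bf Z}$ obeys (\ref{V}).

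Now set $r=r_+$. Eq.~(\ref{hor}) reads $H=2(\kappa-s)\xi$. The generators of
the displaced horizon move with $dx^A/dv=-(U+\xi/r_+^2)D^AY$. By the
Raychaudhuri equation their expansion vanishes at linear order:
$$
2s\xi/r_++L(U+\xi/r_+^2)=0 .
$$
Eliminating $c$ and $b$ from (\ref{H}) by means of (\ref{K}) and (\ref{max})
gives
$$
2H=\Bigl(2r_+L+\frac{8Q^2}{r_+}-\frac{\mu^2L}{s}\Bigr)U+\frac{2\Theta^H}{r_+}.
$$
Express $H$ and $U$ through $\xi$, and use
$4\kappa+4/r_++8Q^2/r_+^3=12M/r_+^2$. This yields
\begin{equation}\label{xi0}
\xi=-\frac{2r_+Ls}{\PP_-}\,\Theta^H .
\end{equation}

{\em Incoming radiation.} In a Bondi frame the incoming part of the solution
has $c\simeq c_1/r$, and hence $P\simeq-\mu^2c_1r$ and
$r^2U\to\frac12\mu^2c_1$. Also $b\to2s\eta$. The linearized balance law for the
mass aspect \cite{MW} gives $rH\to\frac12\mu^2Lc_1$. The first equation in
(\ref{H}) then shows that $K=-\Theta^\inn_B$, where the subscript marks the
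Bondi frame.

The form of the metric is preserved by the vector field
$$
\epsilon^v=\alpha Y,\qquad \epsilon^r=(L/2-rs)\,\alpha Y,\qquad
\epsilon^A=(1/r-2s/L)\,\alpha D^AY,
$$
with $\alpha$ independent of $r$. Accompanied by the gauge transformation of
$A$ that maintains (\ref{max}), it produces
\begin{gather*}
\delta c=\Bigl(\frac1r-\frac{2s}L\Bigr)\alpha,\qquad
\delta\eta=-Q\,\delta c,\qquad
\delta U=\Bigl(\frac{L-2f}{2r^2}-\frac{2s^2}{L}\Bigr)\alpha,\\
\delta P=\Bigl(\frac{8Q^2s}{L}-6M-\mu^2r\Bigr)\alpha,\qquad
\delta K=\frac{\PP_+}{2L}\,\alpha,\qquad
\delta\xi=\Bigl(r_+s-\frac L2\Bigr)\alpha .
\end{gather*}
The choice $\alpha=2L\Theta_B^\inn/\PP_+$ sets $K=0$. It changes the incident
amplitude to
$$
{\bf Z}^\inn={\bf Z}_B^\inn-\frac{2\bar{\bf u}\,({\bf u}\cdot{\bf Z}_B^\inn)}{\PP_+}.
$$
This map is unitary, with eigenvalues $1$ and $-\PP_-/\PP_+$. In particular
$\alpha=-2L\Theta^\inn/\PP_-$. Subtracting $\delta\xi$ from (\ref{xi0}) gives
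the displacement in the Bondi frame:
\begin{equation}\label{xifull}
\xi=-\frac{2r_+Ls}{\PP_-}
\left[\Theta^H-\Bigl(1-\frac{L}{2r_+s}\Bigr)\Theta^\inn\right].
\end{equation}

{\em Normalization.} At null infinity the gravitational and electromagnetic
energy fluxes are $\mu^2L(r\dot c)^2/16\pi$ and $L\dot\eta^2/4\pi$. By
(\ref{e1}), $P\simeq\pm\mu^2r^2c$ for outgoing and incoming waves respectively,
so the total flux is $|\dot{\bf Z}|^2$. The unitary map above preserves this
form. Energy conservation and the Wronskian of (\ref{V}) give the same
expression on the horizons. The $Z_i$ are therefore canonical.

Eq.~(\ref{xifull}) is now (\ref{xiZ}), with
$W_{li}=L|{\bf u}\cdot{\bf e}_i|^2/|\PP_-|^2$. For $l\ge2$ the relations
$q_1+q_2=6M$ and $q_1q_2=-4Q^2\mu^2$ give
$$
\mu^2\PP_-=\prod_i(\mu^2L-2q_is),\qquad
\mu^2|{\bf u}\cdot{\bf e}_i|^2=\frac{|q_i|}{q_1-q_2}\,|\mu^2L-2q_js|^2
\quad(j\ne i),
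$$
and the first formula in (\ref{W}) follows. For $l=1$ we have
$\PP_-=24Ms\,(1-2Q^2s/3M)$, which gives the second. The factor $1-2Q^2s/3M$ is
the Abraham--Lorentz operator of a particle of mass $M$ and charge $Q$, as
expected for the dipole motion of the hole.

\end{document}
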